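# The complex Plateau problem in Kähler products: removal of the exceptional set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U$ be a connected complex manifold, $X$ a disk-convex Kähler manifold, and $\Gamma$ a maximally complex cycle in $U\times X$ whose slices over $U$ are real curves. Sarkis proved that if a generic set of slices bound holomorphic chains, then $\Gamma$ bounds locally over the complement of an exceptional subset of $U$. We prove that this exceptional set is empty. We also relax the hypothesis on the fibres. When $\Gamma$ is a smooth manifold, no such hypothesis is needed to conclude that almost every slice bounds. We then show that the only obstruction to a global solution comes from slices lying on compact curves of $X$. An example shows that one fibre of finite positive area can prevent a local solution.

## 1. Introduction

Given a real cycle $\Gamma$ in a complex manifold, the complex Plateau problem, or boundary problem, asks whether $\Gamma$ is the boundary of a holomorphic chain.

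In $\mathbb C^N$, a closed curve bounds exactly when its moments vanish, and a compact cycle of higher dimension bounds exactly when it is maximally complex [W, HL1]. Dinh [D1] extended these results to rectifiable currents. In projective space, Dolbeault and Henkin [DH], and then Dinh [D1, D2], proved that a maximally complex cycle bounds as soon as enough of its linear slices do.

Sarkis [S, Theorem 3.2] considered a cycle of dimension $2n+1$ in $U\times X$, where $\dim U=n$ and $X$ is Kähler and disk-convex. He assumes that all its fibres over $U$ are rectifiable curves and that a generic set of slices bound. He concludes that $\Gamma$ bounds locally over $U\setminus G$, where $G$ is closed and $\mathcal H^{2n-1}(G)=0$. He also shows by an example that there may be no global solution. We know of no later improvement of this theorem.

We obtain the following results.

1. Under the hypotheses of Sarkis, $G$ is empty and every slice bounds (Theorem 3.1).
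2. The hypothesis on all fibres can be replaced by an almost everywhere transversality condition, and it can be dropped when $\Gamma$ is a $C^\infty$ manifold. Almost every slice still bounds, and $\Gamma$ bounds near every fibre of zero area (Theorem 3.1).
3. If all fibres have zero area, $\Gamma$ bounds globally up to a cycle whose slices bound pieces of compact curves. A connected manifold therefore bounds over the whole of $U$, unless almost all its slices are of this kind (Theorem 3.4).
4. The zero area condition cannot be removed from 2 or 3. For each finite $k$ there is a connected counterexample of class $C^k$ with a single bad fibre, which is an elliptic curve (Theorem 3.5).

Sarkis bounds the volume of the solutions along almost every real segment, and this does not reach every point of $U$. We use instead an integral that dominates the volume and is constant in families. Its construction is close to ideas of Duval–Sibony [DS] and Guedj [G] on rational convexity. A volume bound does not exclude essential singularities, so we also construct a finite-dimensional space of chains with prescribed moments. For this we adapt the method of Barlet [Ba], which Ivashkovich [I] has used for cycles with boundary. The idea of selecting a minimal solution appears in [S, Lemma 3.4] and [HL2].

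We do not settle the case of a general rectifiable current with a vertical part, nor whether the example in 4 can be made $C^\infty$.

## 2. Notation and preliminary results

### 2.1. Contours, slices and moments

Throughout, $U$ is a connected complex manifold of dimension $n\ge1$, $(X,\omega)$ is a Kähler manifold, and $\pi:U\times X\to U$ is the projection. We assume that $X$ is *disk-convex*: for every compact $K\subset X$, the connected bordered holomorphic curves with nonempty boundary in $K$ lie in a fixed compact set $\widehat K$. After enlarging it, we may assume that $\widehat K$ contains every relatively compact irreducible curve of $X\setminus K$ whose closure meets $K$.

The boundary of a current is defined by $\langle dT,\varphi\rangle=\langle T,d\varphi\rangle$, and $|T|$ denotes its support. A set is *of class $A_k$* if it is $(\mathcal H^k,k)$-rectifiable and its tangent cone is a $k$-plane at $\mathcal H^k$-almost every point.

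A *contour over $U$* is a closed, locally rectifiable, maximally complex current $\Gamma$ of dimension $2n+1$ in $U\times X$, whose support is locally of class $A_{2n+1}$ and proper over $U$. These are the standing assumptions of [S]. We write $\gamma_z\subset X$ for the fibre of $|\Gamma|$ over $z$, and $\Gamma_z$ for the slice in the sense of Federer, when it exists. We put
$$\Sigma=\{z\in U:\ \mathcal H^2(\gamma_z)>0\}.$$

Holomorphic $1$-chains always have relatively compact support in $X$. The slice $\Gamma_z$ *bounds* if it exists and equals $dS$, for a holomorphic $1$-chain $S$ of finite mass in $X\setminus\gamma_z$. The contour $\Gamma$ *bounds over* an open set $V$ if $\Gamma=dT$ in $V\times X$. Here $T$ is a holomorphic $(n+1)$-chain of $(V\times X)\setminus|\Gamma|$, with locally finite mass in $V\times X$ and support proper over $V$. In that case almost every slice over $V$ bounds.

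A subset of $U$ is *negligible* if it lies in a countable union of locally closed analytic sets of dimension less than $n$, and *generic* otherwise. A closed negligible set has $\mathcal H^{2n-1}$-measure zero. It therefore disconnects no domain and is removable for bounded holomorphic functions.

A point $z$ is *good* if $\gamma_z$ is of class $A_1$ and $\Gamma_z$ exists and is a closed rectifiable current. The contour has *no vertical part* if $d\pi$ is surjective on the tangent plane of $|\Gamma|$ at $\mathcal H^{2n+1}$-almost every point. It is *tame* over an open set $O$ if every point of $O$ is good, or if it has no vertical part over $O$.

**Lemma 2.1.** *Almost every $z$ is good. If $\Gamma$ has no vertical part, then $\mathcal H^{2n-1}(\Sigma)=0$.*

*Proof.* For almost every $z$, the slice is a closed rectifiable current and $\gamma_z$ is $(\mathcal H^1,1)$-rectifiable [F]. By the coarea formula we may also assume that, at $\mathcal H^1$-almost every point of $\gamma_z$, the tangent cone of $|\Gamma|$ is a plane on which $d\pi$ is surjective. The tangent cone of $\gamma_z$ then lies in a line. So $z$ is good.

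In particular $\Sigma$ has measure zero. If there is no vertical part, the coarea formula gives $\mathcal H^{2n+1}(|\Gamma|\cap\pi^{-1}\Sigma)=0$. Eilenberg's inequality [F, 2.10.25] then gives $\int_\Sigma^*\mathcal H^2(\gamma_z)\,d\mathcal H^{2n-1}=0$. ∎

Suppose that the fibres over $V$ lie in an open set $W\subset X$, and let $\varphi\in\Omega^1(W)$ be a holomorphic $1$-form. The *moment* $\mathcal M(z)(\varphi)$ is the distribution $\pi_*(\Gamma\wedge\varphi)$ on $V$. It is a holomorphic function of $z$, because $\Gamma$ is closed and vanishes on forms of bidegree $(n+2,n-1)$. It equals $\langle\Gamma_z,\varphi\rangle$ whenever the slice exists (compare [S, Proposition 2.1]). If all the fibres lie in a compact set $L\subset W$, then $|\mathcal M(z)(\varphi)|\le C\sup_L|\varphi|$, locally uniformly in $z$.

We often use the structure theorem of Harvey and Shiffman [HS]: a closed locally rectifiable current of bidimension $(p,p)$ whose support is $\mathcal H^{2p+1}$-null is a holomorphic chain.

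### 2.2. The boundary problem in $V\times\mathbb C^N$

We rely on the following known results.

**Theorem 2.2.** (a) [D1] *A closed rectifiable $1$-current in $\mathbb C^N$ with compact support of class $A_1$ bounds if it vanishes on all holomorphic $1$-forms.*

(b) *Let $V$ be a polydisc and $\Gamma$ a contour in $V\times\mathbb C^N$, with uniformly bounded fibres and vanishing moments. If $\Gamma$ has no vertical part, it bounds over $V$* ([D1]; [S, Proposition 2.2 and Remark 2.3]). *If every point of $V$ is good, it bounds over some nonempty open subset of $V$* [S, Theorem 3.2].

**Corollary 2.3.** *Let $\Gamma$ be a contour in $V\times\mathbb C^N$ with uniformly bounded fibres and vanishing moments. If $\Gamma$ is tame over some nonempty open subset of the polydisc $V$, it bounds over a neighbourhood of every point of $V$.*

*Proof.* By Theorem 2.2, $\Gamma$ bounds over a nonempty open set $O$. Let $V'\Subset V$ be a polydisc that meets $O$ and contains the given point. For a small $n\times N$ matrix $\nu$, consider the projection $(z,w)\mapsto z+\nu w$.

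The moments of the slices $\{z+\nu w=a\}$ are holomorphic in $(a,\nu)$, as one sees by taking the product of $\Gamma$ with the space of matrices. They vanish for $a\in O\cap V'$ and $\nu$ sufficiently small, and hence identically.

By Fubini's theorem, $\Gamma$ has no vertical part for almost every one of these projections. Theorem 2.2(b) then gives a solution over $V'$ for such a projection. By the maximum principle it is bounded in $w$ independently of $\nu$. For small $\nu$ it is a solution near the given point. ∎

### 2.3. Stein neighbourhoods of sets of zero area

For curves, the next lemma is known [D3], [S, Proposition 2.8].

**Lemma 2.4.** *A compact set $K\subset X$ with $\mathcal H^2(K)=0$ has a basis of Stein neighbourhoods.*

*Proof.* In a chart, almost every complex hyperplane through a given point $x$ misses $K\setminus\{x\}$. So each point of $K$ is the centre of a coordinate box $Q=\{|s|<\eta,\ |w|<r\}$, with $s\in\mathbb C$, whose side $\{|s|\le\eta,\ |w|=r\}$ misses $K$. Cover $K$ by finitely many half boxes $\frac12Q$. Take $\delta$ so small that $\{\operatorname{dist}(\cdot,K)\le\delta\}$ lies in their union and misses the sides of the boxes.

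Let $x\in\frac12Q$ be at distance $\delta$ from $K$. Choose an affine function $\ell$, close to $s-s(x)$, that vanishes at $x$ and has no zero on $K\cap\overline Q$. For large $C$, the set
$$P_x=\overline Q\cap\{\log|\ell|\le|s|^2+|w|^2-C\}$$
misses both $K$ and $\{|s|=\eta\}$. The interiors of finitely many $P_x$ cover $\{\operatorname{dist}(\cdot,K)=\delta\}$. Remove these $P_x$ from $\{\operatorname{dist}(\cdot,K)<\delta\}$.

Near each of its boundary points, the resulting neighbourhood $D$ of $K$ is defined by a maximum of finitely many strictly plurisubharmonic functions $|s|^2+|w|^2-C-\log|\ell|$. By the theorem of Grauert and Narasimhan [Na], $D$ is obtained from a Stein space by blowing up finitely many points.

Along a decreasing basis of such neighbourhoods, the exceptional sets form a decreasing sequence of compact analytic sets. This sequence is stationary, and its limit lies in $K$. Since $K$ has zero area, the limit is empty. ∎

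**Proposition 2.5.** *Let $K$ be as in Lemma 2.4. After multiplying $\omega$ by a positive constant, there are an arbitrarily small open neighbourhood $W$ of $K$ and a smooth proper function $\rho:W\to(-\infty,3)$, bounded below, such that*
$$dd^c\rho=\omega,\qquad K\subset\{\rho<0\}.$$

*Proof.* The topological dimension of $K$ is at most $1$, so $\check H^2(K,\mathbb R)=0$. Hence $\omega=dd^c\phi$ on a small Stein neighbourhood $W_1$ of $K$. Choose an open set $W_2$ with $K\subset W_2\Subset W_1$, and a function $\chi\in C_c^\infty(W_2)$ equal to $1$ on $K$. Choose $\delta>0$ so that $\phi+\delta\chi$ is plurisubharmonic.

By Bremermann's approximation theorem [Br], there are an integer $k$ and a holomorphic map $g:W_1\to\mathbb C^J$ such that
$$\Big|\tfrac1k\log\|g\|-\phi-\delta\chi\Big|<\delta/6\quad\text{on }\overline W_2 .$$
By raising the components of $g$ to a common power, we can make $k$ arbitrarily large while keeping $J$ fixed.

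For almost every unit vector $a\in\mathbb C^J$, the function $a\cdot g$ has no zero on $K$. Let $\mathcal A$ be a compact set of such vectors, of normalized measure at least $1/2$. For $x\in K$, the mean over $\mathcal A$ of the nonpositive function $\log(|a\cdot g(x)|/\|g(x)\|)$ is at least $-c_J$, where $c_J$ depends only on $J$.

This function is continuous on $\mathcal A\times K$. Its mean can therefore be approximated, uniformly on $K$, by an average over finitely many vectors $a_1,\dots,a_l$. Put $h=\frac1{kl}\sum_i\log|a_i\cdot g|$. Then $h\le\frac1k\log\|g\|$ everywhere. If $k$ is large, also $h\ge\frac1k\log\|g\|-\delta/6$ on $K$.

The function $\rho=\phi-h$ is at most $-2\delta/3$ on $K$ and at least $-\delta/6$ on $\partial W_2$. It tends to $+\infty$ at the zeros of the $a_i\cdot g$, and it satisfies $dd^c\rho=\omega$ elsewhere. Take $W=W_2\cap\{\rho<-\delta/3\}$ and normalize $\rho$. ∎

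### 2.4. Degree and convergence of holomorphic chains

Fix $(W,\rho)$ as in Proposition 2.5. For $0\le t<3$ put $L_t=\{\rho\le t\}$ and $X_t=X\setminus L_t$. The manifold $W$ is Stein, and we embed it as a closed submanifold of some $\mathbb C^N$. The sets $L_t$ are then polynomially convex.

By the maximum principle, every irreducible component of a $1$-chain of $X_t$ meets $X\setminus W$. Such a chain is therefore determined by its restriction to $X_{t'}$, for any $t'>t$. We write $S=S^+-S^-$ for the decomposition of a chain into effective chains with no common component.

Let $\lambda$ be a smooth nondecreasing function, equal to $0$ near $(-\infty,t]$ and to $1$ near $3$. Define
$$\Theta_\lambda=d\big(\lambda(\rho)\,d^c\rho\big)=\lambda(\rho)\,\omega+\lambda'(\rho)\,d\rho\wedge d^c\rho\quad\text{on }W,$$
and $\Theta_\lambda=\omega$ outside $W$. This form is closed and semipositive, and it vanishes near $L_t$. The *degree* of an effective chain $A$ of $X_t$ is
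$$\deg A=\int_A\Theta_\lambda .$$
Two choices of $\lambda$ give forms that differ by the differential of a form compactly supported in $X_t$. So the degree does not depend on $\lambda$. Letting $\lambda$ tend to the indicator function of $(t,3)$, we get
$$\operatorname{vol}A\le\deg A.\tag{1}$$

Let $\mathcal C$ be the space of effective chains of $X_0$ supported in $\widehat L_0$, with the weak topology of currents.

**Lemma 2.6.** *The degree is locally constant on $\mathcal C$, and the sets $\{\deg\le M\}$ are compact. In particular the set $\Lambda$ of degrees of elements of $\mathcal C$ is closed and discrete.*

*Proof.* The degree is continuous, so compactness follows from (1) and Bishop's theorem [Bi, Ch]. A convergent sequence converges locally in the flat norm. Its terms are therefore eventually homologous to the limit, modulo any given neighbourhood of $L_0$ [F]. Since $\Theta_\lambda$ is closed and vanishes near $L_0$, they eventually have the same degree as the limit. ∎

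For a chain $S$ of $X_t$ and $\varphi\in\Omega^1(W)$, put
$$\mu_S(\varphi)=\int_Sd(\chi\varphi)=\int_Sd\chi\wedge\varphi,$$
where $\chi\in C_c^\infty(W)$ equals $1$ near $L_t$. This does not depend on $\chi$. By (1), for $A\in\mathcal C$ and $t>0$,
$$|\mu_A(\varphi)|\le C_t\,\deg A\,\sup_{L_t}|\varphi|.\tag{2}$$

Suppose that $\gamma_z\subset\{\rho<0\}$ for all $z$ in an open set $V$. An *outer solution* at $z\in V$ is a chain $S$ of $X_0$ with $\mu_S=\mathcal M(z)$. Any chain bounded by $\Gamma_z$ restricts to an outer solution.

**Lemma 2.7.** *Let $S$ be a chain of $X_t$.*

(a) *If $z\in V$ is good and $\mu_S=\mathcal M(z)$, then $S$ is the restriction of a chain bounded by $\Gamma_z$.*

(b) *If $\mu_S=0$, then $S$ is the restriction of a compact holomorphic $1$-cycle of $X$, and $\mu_{S^+}=\mu_{S^-}=0$.*

*Proof.* Choose $t'>t$ so that $|S|$ is smooth along $\{\rho=t'\}$ and transverse to it. Let $S'$ be the restriction of $S$ to $X_{t'}$. The current $\Gamma_z-dS'$ vanishes on $\Omega^1(W)$. By Theorem 2.2(a) it bounds a chain $S''$, which lies in $L_{t'}$ by the maximum principle. By the structure theorem, $S'+S''$ is a holomorphic chain outside $\gamma_z$. It agrees with $S$ on $X_{t'}$, and hence on $X_t$. This proves (a).

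The same argument with $\Gamma_z=0$ gives the compact cycle in (b). Its positive and negative parts restrict to $S^+$ and $S^-$. ∎

### 2.5. The space of chains with prescribed moments

Let $\mu(z)$, $z\in V$, be linear forms on $\Omega^1(W)$ depending holomorphically on $z$. Assume that for every $t>0$ we have $|\mu(z)(\varphi)|\le C_t\sup_{L_t}|\varphi|$, locally uniformly in $z$. Put
$$\mathcal S=\{(z,A^+,A^-)\in V\times\mathcal C\times\mathcal C:\ \mu_{A^+}-\mu_{A^-}=\mu(z)\}.$$

**Proposition 2.8.** *Let $(z_1,A_1^+,A_1^-)\in\mathcal S$, where $A_1^+$ and $A_1^-$ have no common component. There are a finite-dimensional reduced complex space $\mathcal N$, a holomorphic map $q:\mathcal N\to V$, and analytic families $(A_\nu^\pm)_{\nu\in\mathcal N}$ of effective chains of $X_1$, with the following properties.*

1. *The map $\nu\mapsto(q(\nu),A_\nu^+,A_\nu^-)$ is injective, and $\deg A_\nu^\pm=\deg A_1^\pm$.*
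2. *The forms $\mu_{A_\nu^\pm}$ depend holomorphically on $\nu$, and $\mu_{A_\nu^+}-\mu_{A_\nu^-}=\mu(q(\nu))$.*
3. *Restriction to $X_1$ defines a continuous map from a neighbourhood of $(z_1,A_1^+,A_1^-)$ in $\mathcal S$ to $\mathcal N$.*

*Proof.* **Step 1: scales.** Put $R=|A_1^+|\cup|A_1^-|$. Choose $t\in(0,1)$ so that $R$ is smooth along $\{\rho=t\}$ and transverse to it. The intersection $c=R\cap\{\rho=t\}$ is then a finite union of circles.

A *scale* is a chart $(s,w)$ onto $D\times B$, where $D$ is a disc or an annulus and $B$ is a ball. We require that it extends to a neighbourhood of the closure and that $R$ misses $\overline D\times\partial B$. Cover the compact set $R\setminus\{\rho<t\}$ by finitely many scales, as follows. Around each circle of $c$ take a thin annular scale in which $R=\{w=0\}$; it exists by [Si]. Take all the other scales relatively compact in $X_t$.

Fix a scale and let $\tau=(\zeta,\epsilon)$ range over $P=D\times\{|\epsilon|<\eta\}$, with $\eta$ small. For a chain $A$ near $A_1^+$ or $A_1^-$, let $\sigma_A(\tau)\in\operatorname{Sym}^kB$ consist of the $w$-coordinates of the points of
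$$A\cap\{s+\epsilon\cdot w=\zeta\}.$$
We embed $\operatorname{Sym}^kB$ in a vector space by means of power sums. The maps $\sigma_{A^\pm}$, for all the scales, then form a point $\sigma$ of a Banach space $\mathcal B$ of bounded holomorphic maps. This point depends continuously on $(A^+,A^-)$. Each map $\sigma_{A^\pm}$ is also defined near the closure of a slightly larger domain $P'\Supset P$.

Consider a function on $\mathcal S$, possibly depending on finitely many complex parameters. We call it *regular* if, near the base point, it is the restriction of a holomorphic function of $(z,\sigma)\in V\times\mathcal B$ and of the parameters.

**Step 2: traces inside a scale are regular.** Let $A$ be $A^+$ or $A^-$. For a holomorphic function $g$, let $N_g(\zeta,\epsilon)$ be its sum over $A\cap\{s+\epsilon\cdot w=\zeta\}$. It is enough that $g$ be defined near the corresponding points of $R$, and $g$ may be zero near some of them. A holomorphic function on $\operatorname{Sym}^kB$ extends locally to the ambient vector space, so $N_g$ is regular.

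Differentiating along the sheets of $A$ at $\epsilon=0$ gives $\partial_{\epsilon_j}N_g=-\sum w_j\,dg/ds$. Hence
$$\sum g\,\frac{dw_j}{ds}=\partial_\zeta N_{gw_j}+\partial_{\epsilon_j}N_g .$$
So the trace of any holomorphic $1$-form is regular. Using a partition of unity along a closed curve in $D$, we see that the integral of such a form over the lift of the curve to $A$ is regular.

Now let $x\in R$ lie inside the scale. Let $f_\tau$ be a holomorphic family of functions near $x$, such that $x$ is an isolated zero of $f_{\tau_0}$ on $R$. The *local trace* of $g$ is its sum over the zeros of $f_\tau$ on $A$ near $x$. It equals $\frac1{2\pi i}\int g\,df_\tau/f_\tau$, taken over the part near $x$ of the lift of a small circle around $s(x)$. So all local traces at $x$ are regular.

**Step 3: local traces at inner points are regular.** Let $x$ be a smooth point of $R$ with $0<\rho(x)<t$. Choose $f\in\mathcal O(W)$ with $f(x)=0$ and $|f-1|<1$ on $L_0$. After a small perturbation, the zeros of $f$ on $R\cap L_t$ are finitely many simple zeros $x=x_1,\dots,x_l$, at smooth points of $R$ not on $c$.

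Let $c_A$ be the lift of $c$ to $A^+-A^-$ in the annular scales, oriented as the boundary of the outer part. For $f'$ near $f$ and $g\in\mathcal O(W)$, the residue theorem gives
$$2\pi i\sum_{(A^+-A^-)\cap L_t\cap\{f'=0\}}g\;=\;\mu(z)\Big(g\,\frac{df'}{f'}\Big)-\int_{c_A}g\,\frac{df'}{f'} .\tag{3}$$
The first term on the right is defined by expanding $1/f'$ as a geometric series near $L_0$. By Step 2 the right side is regular.

Only one of $A^+$ and $A^-$ passes near each $x_j$. It contributes a fixed number $m_j$ of points to the sum. The power sums of degree at most $m_j$ in local coordinates generate the maximal ideal of $\operatorname{Sym}^{m_j}X$ at $m_jx_j$. Choose finitely many $g\in\mathcal O(W)$ with suitably prescribed jets at $x_1,\dots,x_l$. The left sides of (3) then give a local embedding of $\prod_j\operatorname{Sym}^{m_j}X$. So the group of points near $x$ is a regular function.

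Apply this to $f'=f+\epsilon\cdot w-\zeta$, where $(f,w)$ are global functions on $W$ forming coordinates at $x$. We find that the data $\sigma_A$ of a small scale at $x$ are regular. By Step 2, all local traces at $x$ are regular.

**Step 4: reduction to finite dimension.** For $\tau$ near any point of $\overline{P'}$, the power sums of $\sigma_{A^\pm}(\tau)$ are sums of local traces at points covered by Step 2 or Step 3. Patch their holomorphic extensions with a partition of unity in $\tau$. This gives a holomorphic map $\Phi(z,\sigma)$, with values in a product of spaces $L^2(P')$, which on $\mathcal S$ is the extension of $\sigma$ to $P'$.

Let $\mathcal K$ be the Bergman projection of $P'$ followed by restriction to $P$. It is a compact operator into $\mathcal B$, and on $\mathcal S$ we have
$$\sigma=\mathcal K\,\Phi(z,\sigma).$$
The derivative in $\sigma$ of this equation is Fredholm. By the implicit function theorem, its solutions near the base point form a finite-dimensional analytic set $\mathcal N_0$.

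Let $\mathcal N\subset\mathcal N_0$ be defined by three conditions.

- In each scale and for each sign, $\sigma$ takes its values in $\operatorname{Sym}^kB$, and for small $\epsilon$ the points given by $\sigma(\zeta,\epsilon)$ lie on the chain $A$ defined by $\sigma(\cdot,0)$.
- These chains agree on the overlaps of slightly smaller scales that still cover.
- For every $\varphi\in\Omega^1(W)$, we have $\int_{c_A}\varphi=\mu(z)(\varphi)$.

The first condition is analytic, since it is expressed by the canonical equations of $A$. It implies $\sigma=\sigma_A$: over a point $\zeta$ where $|A|$ is unramified, the multiplicities agree by continuity in $\epsilon$. The other two conditions are then analytic by Step 2.

The chains stay close to $R$, so they glue to analytic families on $X_t$. Property 2 holds by construction and Step 2, and property 3 by the continuity of $\sigma$. The restriction to $X_1$ determines the chains, hence $\sigma$. After shrinking $\mathcal N$, the degrees are constant, as in Lemma 2.6. ∎

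## 3. The boundary problem in product manifolds

### 3.1. Main theorem

**Theorem 3.1.** *Let $\Gamma$ be a contour over $U$ satisfying one of the following hypotheses.*

- (H1) *Every point of $U$ is good.*
- (H2) *$\Gamma$ has no vertical part.*
- (H3) *$\Gamma$ is the current of integration on an oriented $C^\infty$ submanifold.*

*Then the following statements are equivalent.*

1. *The slices $\Gamma_z$ bound for $z$ in a generic subset of $U\setminus\Sigma$.*
2. *Almost every slice bounds.*
3. *$\Gamma$ bounds over a neighbourhood of every point of $U\setminus\Sigma$.*

*Under (H1) the set $\Sigma$ is empty, and these statements imply that every slice bounds.*

**Remark.** (H1) is the hypothesis of [S, Theorem 3.2] as it is used in the proof there; see [S, Lemma 3.8]. The statement in [S] mentions only the supports of the slices, but the condition has to bear on the fibres. For example, let $c\subset\mathbb C^2$ be the graph of a smooth function on the unit circle that extends holomorphically to neither side at any point. All slices of $c\times\mathbb P^1$ vanish, yet it bounds over no neighbourhood of a point of the circle.

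The implications $3\Rightarrow2\Rightarrow1$ follow from Lemma 2.1. The implication $1\Rightarrow3$ rests on a local statement.

**Proposition 3.2.** *Let $z_0\notin\Sigma$, and let $(W,\rho)$ be given by Proposition 2.5 for $K=\gamma_{z_0}$. Let $V$ be a coordinate polydisc around $z_0$ such that $\gamma_z\subset\{\rho<0\}$ for all $z\in V$. Suppose that $\Gamma$ is tame over a nonempty open subset of $V$, and that its slices bound over a generic subset of $V$.*

*Then every $z\in V$ has an outer solution, and $\Gamma$ bounds over a neighbourhood of every point of $V$.*

*Proof.* **Step 1: minimal solutions.** For $a,b\in\Lambda$, let $B(a,b)$ be the set of $z\in V$ that have an outer solution $S$ with $\deg S^-\le a$ and $\deg S^+\le b$. After discarding compact components disjoint from $L_0$, we may assume $S^\pm\in\mathcal C$. So $B(a,b)$ is closed, by Lemma 2.6.

The union of these countably many sets is generic. Let $(a,b)$ be the least pair, in the lexicographic order, for which $B(a,b)$ is generic. Put
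$$E=\bigcup\{B(a',b'):\ (a',b')<(a,b),\ b'\le2b\},\qquad F=B(a,b)\setminus E.$$
The union is finite, so $E$ is closed and negligible. Thus $V\setminus E$ is connected and $F$ is generic.

Let $z\in F$. An outer solution at $z$ with $\deg S^-\le a$ and $\deg S^+\le b$ has degrees exactly $(a,b)$. We claim that there is only one such solution.

Let $S$ and $S'$ be two of them. By Lemma 2.7(b), the chains
$$\max(S,S')=S+(S'-S)^+,\qquad\min(S,S')=S-(S'-S)^-$$
are also outer solutions. The first has negative part $\min(S^-,S'^-)$, and its positive part has degree at most $2b$. Since $z\notin E$, this negative part has degree $a$, so $S^-=S'^-$. The second then has negative part $S^-$ and positive part $\min(S^+,S'^+)$. In the same way we get $S^+=S'^+$.

Call this solution $S_z$. If $z_j\to z$ in $F$, any limit of the pairs $(S_{z_j}^+,S_{z_j}^-)$ has degrees $(a,b)$ and defines an outer solution at $z$. Its two members have no common component, since $z\notin E$. So $S_z^+$ and $S_z^-$ depend continuously on $z\in F$.

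We record a consequence of uniqueness.

($*$) *Let $z\in F$, and let $A^\pm$ be effective chains of $X_1$ with $\deg A^-=a$, $\deg A^+=b$ and $\mu_{A^+}-\mu_{A^-}=\mathcal M(z)$. Then $A^\pm=S_z^\pm$ on $X_1$.*

Indeed, by Lemma 2.7(b), $A^+-A^-$ differs from $S_z$ by a compact cycle. It therefore extends to an outer solution of degrees at most $(a,b)$.

**Step 2: the solutions form an analytic family over $V\setminus E$.** Let $z_1\in F$. Apply Proposition 2.8 at $(z_1,S_{z_1}^+,S_{z_1}^-)$, with $\mu=\mathcal M$. By ($*$), the map $q$ has at most one point over each point of $F$. So $q$ is finite near the base point, and its image is an analytic germ at $z_1$. This germ contains the germ of $F$, by continuity of $S_z^\pm$.

If the image is a neighbourhood of $z_1$, Lemma 2.7(a) shows that every good point near $z_1$ lies in $B(a,b)$. As $B(a,b)$ is closed, $z_1$ is then an interior point of $F$. Otherwise $F$ lies in a proper analytic subset near $z_1$.

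It follows that the interior of $F$ is closed in $V\setminus E$. It is nonempty because $F$ is generic. Hence $F=V\setminus E$ and $B(a,b)=V$, which proves the first assertion.

The maps $q$ are now injective with open image, so they are local isomorphisms. Thus the $S_z^\pm$ are the slices of effective holomorphic chains $T^\pm$ of $(V\setminus E)\times X_1$. Moreover the forms $\mu_{S_z^\pm}$ depend holomorphically on $z\in V\setminus E$.

**Step 3: extension across $E$.** We treat $T^+$; the case of $T^-$ is the same. By (2), the functions $\mu_{S_z^+}(\varphi)$ are bounded. They therefore extend holomorphically to $V$, and define forms $\mu^+(z)$ that satisfy the assumptions of §2.5.

Let $\mathcal G$ be the closure in $V\times\mathcal C$ of $\{(z,S_z^+):z\notin E\}$. It is proper over $V$, by Lemma 2.6. At each point $(z_1,A_1)$ of $\mathcal G$, apply Proposition 2.8 to $(z_1,A_1,0)$, with $\mu=\mu^+$. This gives a family $(A_\nu)_{\nu\in\mathcal N}$. If $q(\nu)=z\notin E$, then ($*$) applied to $(A_\nu,S_z^-)$ gives $A_\nu=S_z^+$.

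Let $\mathcal N'$ be the union of the irreducible components of $\mathcal N$ on which $q$ has generic rank $n$. Let $Y$ be the closure of $|T^+|$ in $V\times X_1$. The points of $\mathcal N'$ lying over $V\setminus E$ are dense in $\mathcal N'$. So the analytic set
$$\{(\nu,x)\in\mathcal N'\times X_1:\ x\in|A_\nu|\}\tag{4}$$
is mapped into $Y$ by $(\nu,x)\mapsto(q(\nu),x)$.

Conversely, property 3 maps a neighbourhood of $(z_1,A_1)$ in $\mathcal G$ continuously into $\mathcal N$. The components outside $\mathcal N'$ project to a set of measure zero in $V$. By density, the image of this neighbourhood lies in $\mathcal N'$.

Take countably many of these neighbourhoods covering $\mathcal G$. The disjoint union of the corresponding sets (4) maps holomorphically onto $Y$. Since $\mathcal G$ is proper over $V$, every compact subset of $Y$ is the image of a compact set; that is, the map is semi-proper. The image of a semi-proper holomorphic map is analytic, by Kuhlmann's theorem [K]. So $Y$ is analytic.

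On each irreducible component of $Y$ the map $\pi$ has generic rank $n$, and removing $\pi^{-1}(E)$ leaves the component irreducible. So the multiplicities extend, and $T^+$ extends to a holomorphic chain of $V\times X_1$.

**Step 4: the inner part.** Put $T=T^+-T^-$. For $t\in(1,2)$, let $T'$ be its restriction to $V\times X_t$. For almost every $t$, the current $dT'$ is a contour. Indeed, by Sard's theorem and the coarea formula, $|T|\cap\{\rho=t\}$ has locally finite $\mathcal H^{2n+1}$-measure and is smooth outside a closed null set.

Choose $z_1\notin E$ in the open set over which $\Gamma$ is tame. We may arrange that $|T|$ is smooth and submersive over $V$ at all points of its fibre over $z_1$, apart from a discrete set. For almost every $t$, the contour $dT'$ is then smooth and submersive over a neighbourhood of $z_1$. Fix such a $t$.

The contour $\Gamma-dT'$ lies in $V\times L_t$, is tame near $z_1$, and has vanishing moments. By Corollary 2.3, near any given point of $V$ it bounds a chain $T''$. The maximum principle, applied in each fibre, shows that $T''$ lies in $V\times L_t$. The boundary of $T'+T''$ is $\Gamma$. By the structure theorem, $T'+T''$ is a holomorphic chain outside $|\Gamma|$. ∎

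**$1\Rightarrow3$: propagation over $U$.** Under each of the three hypotheses, $\Gamma$ is tame over a dense open set. Under (H3) this is the set of regular values of $\pi|_\Gamma$.

Let $U_1$ be the set of points near which $\Gamma$ bounds. Let $U_2$ be the set of points near which the bounding slices form a negligible set. These two open sets are disjoint, and by Proposition 3.2 their union contains $U\setminus\Sigma$. Statement 1 implies $U_1\ne\emptyset$. We must prove that $U_2=\emptyset$.

Under (H1) or (H2), the complement of $U_1\cup U_2$ is closed and $\mathcal H^{2n-1}$-null, by Lemma 2.1. So $U_1\cup U_2$ is connected, and $U_2=\emptyset$. Under (H1), every slice then bounds, by Proposition 3.2 and Lemma 2.7(a).

Under (H3) the set $\Sigma$ may disconnect $U$, and a further argument is needed.

**Lemma 3.3.** *Under (H3), the sets $U_1$ and $U_2$ cannot both be nonempty.*

*Proof.* **Step 1: reduction to a segment.** Suppose that both are nonempty. Their union is dense and $U$ is connected, so some coordinate ball contains regular values $a\in U_1$ and $b\in U_2$. Choose linear coordinates $(z_1,z')$ in which $b-a$ is a real multiple of the first basis vector.

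Move $a$ and $b$ slightly, using the theorems of Sard and Fubini, and restrict $\Gamma$ to the complex line through them. We reach the following situation. We have $n=1$, the segment $I=[a,b]$ is real, and $\operatorname{Im}z$ is a submersion on $\Gamma$ over a neighbourhood of $I$. Almost every slice near $a$ bounds, and almost no slice near $b$ bounds.

The part $M$ of $\Gamma$ lying over $I$ is a compact surface with boundary. Replace $U$ by a thin neighbourhood of $I$. Each closed component of $M$ then lies in its own component of $\Gamma$, which has empty fibres near $a$ and $b$. Delete these components. Now $\operatorname{Re}z$ is nonconstant on every component of $M$.

We shall prove that each interior point of $I$ has a neighbourhood in which either almost every slice bounds or almost none does. This contradicts the connectedness of $I$.

Take the point to be $0$. Put $K=\gamma_0\subset M$, and let $K^*$ be the support of the restriction of $\mathcal H^2$ to $K$. The function $\operatorname{Re}z$ on $M$ vanishes to infinite order at the density points of $K$, and hence on $K^*$.

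At $p\in K^*$, the differential $dz$ has real rank $1$ on $T_p\Gamma$. It therefore vanishes on the complex tangent line, which must be $T_pM$. So there is a local coordinate $x$ on $X$ such that, near $p$, the manifold $\Gamma$ is the graph of a smooth CR map $g$ over a hypersurface
$$H=\{\operatorname{Re}z=f(\operatorname{Im}z,x)\}\subset\mathbb C^2 .$$
We say that $\Gamma$ *extends to the side $\pm$* at $p$ if $g$ extends holomorphically to $\{\pm(\operatorname{Re}z-f)>0\}$ near $p$. The extension is then smooth up to $H$, and its graph is a complex surface bounded by $\Gamma$. This property is open and does not depend on the choice of $x$.

**Step 2: $\Gamma$ extends to some side at every point of $K^*$.** Suppose first that $p\in K^*$ is not interior to $K$ in $M$. On a germ of complex curve $\tau\mapsto(z(\tau),x(\tau))$ through $p$ in $H$, we would have
$$|\operatorname{Re}z|\le C|\operatorname{Im}z|+O(|\tau|^\infty).$$
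This forces $z\equiv0$, so that $p$ would be interior to $K$. Hence $H$ contains no such germ. By Trépreau's theorem [T], all CR functions on $H$ then extend to one side at $p$.

Now let $D$ be a connected component of the interior of $K$. It is a complex curve, and it is not a component of $M$. It therefore has a boundary point, which is of the kind just treated. So $\Gamma$ extends to some side, say $+$, at some point of $D$.

This property propagates along $D$ (compare [HT]). Locally, write $g=g^+-g^-$, with $g^\pm$ holomorphic on the two sides of $H$ and smooth up to $H$. Then $g$ extends to the side $+$ exactly where $g^-$ continues holomorphically across $H$.

Along $D$ we have $f(0,x)=0$. So, for all $x$ in a disc, $g^-(\cdot,x)$ is holomorphic in $\{|z+\epsilon|<c\epsilon\}$, with $c>0$ independent of the small number $\epsilon$. If $g^-$ continues across $H$ at $(0,x_0)$, this radius can be replaced by a fixed positive number for $x$ near $x_0$. The logarithm of the Hartogs radius is superharmonic in $x$. Hence the radius is at least $c'\epsilon^\theta$, with $\theta<1$, on any compact subset of the disc. For small $\epsilon$ this exceeds $\epsilon$, so $g^-$ continues across $H$ along the whole disc.

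**Step 3: deformation.** Choose finitely many smooth functions $\theta_i\ge0$, each supported in one of the above charts, such that the sets $\{\theta_i>0\}$ cover $K^*$. We may require that $\Gamma$ extends to a fixed side $\pm_i$ at every point of $\Gamma\cap\operatorname{supp}\theta_i$.

For $i=1,2,\dots$ in turn, replace $f$ by $f\pm_it_i\theta_i$ in the $i$-th chart, with $t_i>0$ small, and replace $g$ by its extension. Here $\theta_i$ is restricted to the current manifold and regarded as a function of $(\operatorname{Im}z,x)$. The result is again a smooth maximally complex submanifold, $C^1$-close to the previous one.

No extension is lost in this process, so the next step is always possible. At a point that has moved, the new manifold lies inside a complex surface and extends to both sides. At a point of $\operatorname{supp}\theta_i$ that has not moved, it still extends to the side $\pm_i$. If the old manifold also extended to the other side there, then both manifolds lie in one complex surface near that point.

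For different values of $t$, the sets
$$\{x:\ \theta_i(0,x)>0,\ \ f(0,x)\pm_it\,\theta_i(0,x)=0\}$$
are disjoint. We can therefore choose $t_i$ so that this set has zero area. The fibre over $0$ of the final manifold $\widetilde\Gamma$ is then the union of a set of zero area and a subset of $K\setminus K^*$. So it has zero area.

By Proposition 3.2, near $0$ either almost every slice of $\widetilde\Gamma$ bounds or almost none does. Finally $\widetilde\Gamma-\Gamma=dR$, where $R$ is a finite signed sum of pieces of complex surfaces. By slicing $R$ and using the structure theorem, we see that for almost every $z$ the slice $\Gamma_z$ bounds if and only if $\widetilde\Gamma_z$ does. ∎

This completes the proof of Theorem 3.1.

### 3.2. The obstruction to a global solution

Local solutions need not glue: in the example of [S, §3.2], $\Gamma$ lies in a family of projective lines. We now show that compact curves are the only obstruction. Call a holomorphic $1$-chain *algebraic* if each of its irreducible components lies on a compact curve of $X$.

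**Theorem 3.4.** *Suppose that the equivalent statements of Theorem 3.1 hold and that $\Sigma=\emptyset$. There is a holomorphic chain $T$ of $(U\times X)\setminus|\Gamma|$, of locally finite mass and proper over $U$, such that almost every slice of $\Gamma-dT$ bounds an algebraic chain. Moreover:*

1. *If $\Gamma$ is a connected oriented $C^1$ submanifold, then either $\Gamma=dT$ on all of $U\times X$, or almost every slice of $\Gamma$ bounds an algebraic chain.*
2. *If, for almost every $z$, the fibre $\gamma_z$ meets each compact curve in a set of zero length, then $\Gamma=dT$ on all of $U\times X$.*

*Proof.* Let $T_V$ be a local solution constructed in Proposition 3.2, and let $Y$ be one of its irreducible components.

We first show that $\pi$ has generic rank $n$ on $Y$. Otherwise, by Steps 3 and 4 of that proof, $Y$ would lie in $V\times L_t$. Its nonempty fibres would have dimension at least $2$ at every point. By Shiffman's removable singularity theorem [Ch], they would extend across the sets $\gamma_z$, which have zero area. This would give compact analytic sets of positive dimension in the Stein manifold $W$, which is impossible.

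Let $Y^\circ$ be the set of smooth points of $Y$ at which $\pi$ is a submersion. It is connected. Near each of its points, $Y^\circ$ is a holomorphic family of small embedded discs $D_z$. We claim that, locally, either all the $D_z$ lie on compact curves, or only a negligible set of them do.

To see this, apply Proposition 3.2 to the contour with slices $-dD_z$, choosing $W$ so small that it contains no $D_z$. If $D_z$ lies on a compact curve $C$, then $C-D_z$ is an effective solution. If this happens for a generic set of $z$, then $a=0$ in Step 1. Since $B(a,b)=V$, every $z$ then has an effective outer solution $S$. By Lemma 2.7(b), $S+D_z$ is the restriction of a compact cycle, whose support contains $D_z$. This proves the claim.

As $Y^\circ$ is connected, the same alternative holds at all its points. We call $Y$ *algebraic* in the first case and *transcendental* in the second. This gives a decomposition $T_V=T_V^{\rm alg}+T_V^{\rm tr}$ that is compatible with restriction to open subsets of $V$.

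The difference of two local solutions is closed. By the structure theorem it is a holomorphic chain across $|\Gamma|$, with compact fibres. So it has no transcendental component. The chains $T_V^{\rm tr}$ therefore glue to a global chain $T$, and locally $\Gamma-dT=dT_V^{\rm alg}$. This proves the first assertion.

For 1, the current $dT$ is closed, locally flat and supported on $\Gamma$. By the constancy theorem [F, 4.1.31], $dT=k\Gamma$ for some integer $k$. The chain $(1-k)T-kT_V^{\rm alg}$ is then closed, so it has no transcendental component. Hence $k=1$ or $T=0$.

For 2, suppose that $T_V^{\rm alg}\ne0$. For a set of $z\notin E$ of positive measure, the slice of $T_V$ has nonzero multiplicity on an open piece of an irreducible compact curve $C$. By hypothesis we may assume that $C\cap\gamma_z$ has zero length, so that $C\setminus\gamma_z$ is irreducible. The multiplicity is then constant on $C$. Removing $C$ from $S_z$ lowers one of its degrees, which contradicts $z\notin E$. Hence $T_V=T$ and $\Gamma=dT$. ∎

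### 3.3. A fibre of finite area

One might hope to drop the condition on the area of the fibres, at least for connected manifolds whose slices do not lie on compact curves. The following example shows that this fails. It is built on a Levi-flat hypersurface of the type studied by Nemirovski [Ne].

**Theorem 3.5.** *For every $k\ge2$ there are a projective threefold $X$ and a connected contour $\Gamma\subset\mathbb C\times X$, which is a submanifold of class $C^{k-1}$ with no vertical part, such that:*

1. *for $z\ne0$, the fibre $\gamma_z$ consists of two smooth circles bounding an annulus that lies on no compact curve;*
2. *$\gamma_0$ is a smooth elliptic curve;*
3. *$\Gamma$ bounds over $\mathbb C\setminus\{0\}$, but over no neighbourhood of $0$.*

*Proof.* Let $X$ be the quotient of $\mathbb C^*\times\mathbb P^1\times\mathbb P^1$ by
$$(x,u,v)\mapsto(2x,2u,2^kv).$$
It is a fibre product of two ruled surfaces over an elliptic curve, so it is projective.

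The quotient of $\{\operatorname{Im}u\ge0,\ u\ne0\}$ by $u\mapsto2u$ is a closed annulus. So we can choose a meromorphic function $\varphi$ on the upper half-plane such that $\varphi(2u)=\varphi(u)$ and $\varphi$ has a pole at $i$. We can also require that $\varphi$ is finite and smooth up to $\mathbb R\setminus\{0\}$, and continues analytically across no point of it. The function $u^k\varphi(u)$, extended by $0$ at the origin, is of class $C^{k-1}$ on $\mathbb R$. Put
$$\Gamma=\big\{\big(u/x,\,[x,u,u^k\varphi(u)]\big):\ x\in\mathbb C^*,\ u\in\mathbb R\big\}.$$

This is a connected orientable submanifold, foliated by the complex curves $u=\text{const}$. It is proper over $\mathbb C$, as one sees by taking $1\le|x|\le2$. The projection is a submersion except along $\gamma_0=\{u=v=0\}$, which is an elliptic curve.

The same formula with $\operatorname{Im}u>0$ defines a complex surface $T_0$. Over $\mathbb C\setminus\{0\}$ it is a solution, and its fibres are annuli. None of them lies on a compact curve, since $\varphi$ would then continue across the real axis.

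Suppose that $T$ is a solution over a neighbourhood $V$ of $0$. Over $V\setminus\{0\}$ the chain $T-T_0$ is closed, so almost all its slices are compact cycles. Hence $|T|$ contains the part of $T_0$ over $V$.

Let $Y$ be the union of the components of $|T|$ not contained in $\{v=\infty\}$. The point $P=(0,[1,0,\infty])$ is not on $\Gamma$. So $Y\cap\{v=\infty\}$ is an analytic set of dimension at most $1$ near $P$. But for all large $j$ it contains the discs
$$\{u=2^{-j}i,\ \ v=\infty,\ \ z=u/x,\ \ |x-1|<\tfrac14\}.$$
These discs are disjoint and accumulate at $P$, which is impossible. ∎
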